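\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{hyp}[equation]{Hypotheses}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\pert}{\mathsf{p}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{Cocycle twists and noncommutative isolated singularities}
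\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite groups acting on skew polynomial rings by regarding such rings as cocycle twists of a commutative polynomial ring. We compute the pertinency of every permutation group acting on $A=k_{-1}[x_1,\ldots,x_n]$. It is the minimal degree of the group, lowered by one when an element of order 3 or 5 attains that degree. This proves a conjecture of Chan, Young and Zhang: the invariant ring of $A$ under cyclic permutation of the variables is a graded isolated singularity precisely when $n$ is coprime to 15. We also determine all finite groups of graded automorphisms that act freely on $A$. Finally we show that, in contrast to the commutative case, every finite group acts freely on some skew polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: introduction}
A basic problem in noncommutative invariant theory is to decide when the quotient of a noncommutative affine space by a finite group has an isolated singularity. Commutative isolated quotient singularities come from linear groups that act freely away from the origin. These groups were classified in the solution of the spherical space form problem \cite{wolf}, and they are rare: all of their abelian subgroups are cyclic. The aim of this paper is to solve the corresponding problem for the $(-1)$-skew polynomial ring, and to show that for skew polynomial rings in general there is no restriction on the group.

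Let $A$ be a noetherian AS-regular algebra and $G$ a finite group of graded automorphisms of $A$. Write $e=|G|^{-1}\sum_{g \in G} g$ for the averaging idempotent in the skew group algebra $A\# G$. Bao, He and Zhang \cite{bhz} defined the \emph{pertinency} of the action to be
\begin{equation}\label{eq: pertinency}
\pert(A,G):=\GKdim A-\GKdim\big(A\# G/(e)\big).
\end{equation}
When $A$ is a polynomial ring this is the codimension of the set of points with nontrivial stabiliser. We therefore say that $G$ acts \emph{freely} if $A\# G/(e)$ is finite-dimensional. Mori and Ueyama \cite{mu} showed that this is the condition which produces noncommutative isolated singularities (see \S\ref{subsec: pertinency}).

The standard test case is the ring $k_{-1}[x_1,\ldots,x_n]$, whose generators anticommute, with a group permuting the generators. Even here the pertinency has been hard to compute. For the group $C_n$ generated by an $n$-cycle, Bao, He and Zhang \cite{bhz} gave lower bounds and proved that the action is free when $n$ is a power of 2. Gaddis, Kirkman, Moore and Won \cite{gkmw} proved that every permutation group has pertinency at least 2. Chan, Young and Zhang \cite{cyz} then discovered that $C_n$ does not act freely when 3 or 5 divides $n$, and proposed that this is the only obstruction.
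\begin{conjecture}[{\cite{cyz}}]\label{conj: cyz}
If $n\geq 2$ is divisible by neither $3$ nor $5$ then $k_{-1}[x_1,\ldots,x_n]^{C_n}$ is a graded isolated singularity.
\end{conjecture}
They proved this when $n=2^ap^b$ for a prime $p \geq 7$, which covers all $n<77$.

Our first result gives the pertinency of an arbitrary permutation group. For $g \in S_n$ let $s(g)$ be the number of points moved by $g$. Put $\epsilon(g)=1$ if $g$ has order 3 or 5, and $\epsilon(g)=0$ otherwise.
\begin{theorem}[{Theorem \ref{thm: permutation}}]\label{thm: introperm}
For every nontrivial subgroup $G$ of $S_n$ one has
\begin{equation*}
\pert\big(k_{-1}[x_1,\ldots,x_n],G\big)=\min_{1 \neq g \in G}\big(s(g)-\epsilon(g)\big).
\end{equation*}
\end{theorem}
Thus a permutation group acts freely if and only if it is semiregular and its order is coprime to 15. In particular Conjecture \ref{conj: cyz} is true (Corollary \ref{cor: cyz}).

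One need not restrict to permutations. Every graded automorphism $g$ of $k_{-1}[x_1,\ldots,x_n]$ permutes the lines $kx_i$. We say that a cycle of this permutation has \emph{type} $(c,\lambda)$ if it has length $c$ and $g^c(x_i)=\lambda x_i$ for $i$ in the cycle.
\begin{theorem}[{Theorem \ref{thm: free}}]\label{thm: introfree}
A finite group $G$ of graded automorphisms of $k_{-1}[x_1,\ldots,x_n]$ acts freely if and only if no non-identity element of $G$ has a cycle of type $(1,1)$, $(2,-1)$, $(3,1)$ or $(5,1)$.
\end{theorem}

Every finite 2-group therefore acts freely on a $(-1)$-skew polynomial ring, while the alternating group $A_5$ never does. The remaining restrictions disappear once other parameters are allowed.
\begin{theorem}[{Theorem \ref{thm: everygroup}}]\label{thm: introevery}
Every nontrivial finite group $G$ acts freely, with trivial homological determinant, on a skew polynomial ring $A$ in $|G|$ variables. The invariant ring $A^G$ is an AS-Gorenstein graded isolated singularity.
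\end{theorem}
A consequence is that every finite group acts freely on one of the noncommutative spheres of Natsume and Olsen (Corollary \ref{cor: spheres}).

The proofs rest on an idea from Davies' study of twisted Sklyanin algebras \cite{davies2}, which builds on a construction of Odesski{\u\i} \cite{odesskii}. Davies embeds a cocycle twist of an algebra in a matrix ring over that algebra, and restricts direct sums of point modules to obtain fat point modules over the twist. We apply the ungraded form of this procedure to the polynomial ring. Each point of affine space is replaced by a module of higher dimension, on which the stabiliser acts projectively. What obstructs freeness is no longer that the stabiliser is nontrivial. It is that some irreducible projective representation of the stabiliser is missing from the module, and this can be ruled out by estimating characters.

The Clifford theory and the character estimate that we use are standard. For $k_{-1}[x_1,\ldots,x_n]$ the representations that arise are spin representations, and the exceptional behaviour of 3-cycles and 5-cycles on these is familiar in representation theory; compare Kleshchev and Zalesski \cite{kz} in the modular setting. For recent work on pertinency and the Auslander map for Hopf actions we refer to Li and Zhu \cite{lizhu}.

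\subsection{Contents}
In \S\ref{sec: background} we recall the link between pertinency and isolated singularities, and describe skew polynomial rings as cocycle twists. In \S\ref{sec: modules} we construct their simple modules from points of affine space and express the pertinency in terms of these modules. We specialise to the $(-1)$-skew polynomial ring in \S\ref{sec: minusone}, where Theorems \ref{thm: introperm} and \ref{thm: introfree} are proved. Theorem \ref{thm: introevery} is proved in \S\ref{sec: everygroup}.

\subsection{Notation}
The field $k$ is algebraically closed of characteristic zero. We identify the subfield generated by its roots of unity with a subfield of $\C$, so that characters of finite groups have absolute values. Modules are left modules, and $\End(M)$ means $\End_k(M)$. For a module $X$ over a group $H$ we write $X^H$ for the invariants. A permutation group is \emph{semiregular} if no non-identity element fixes a point.

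\section{Background}\label{sec: background}

\subsection{Pertinency and isolated singularities}\label{subsec: pertinency}
Following Ueyama \cite{ueyama}, a noetherian connected graded algebra is a \emph{graded isolated singularity} if its category of tails (finitely generated graded modules modulo finite-dimensional ones) has finite global dimension. The \emph{Auslander map} is the natural homomorphism $A\# G \to \End_{A^G}(A)$.

The following results are needed only to translate our statements about pertinency into statements about invariant rings.
\begin{theorem}\label{thm: quoted}
Let $A$ be a noetherian AS-regular algebra of dimension at least $2$, and $G$ a finite group of graded automorphisms with trivial homological determinant.
\begin{itemize}
\item[(i)] \textup{(\cite[Theorem 3.3]{jz})} The ring $A^G$ is AS-Gorenstein.
\item[(ii)] \textup{(\cite[Theorem 3.10]{mu})} The algebra $A\# G/(e)$ is finite-dimensional if and only if $A^G$ is a graded isolated singularity and the Auslander map is an isomorphism.
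\end{itemize}
\end{theorem}

For a subgroup $G$ of $S_n$ acting on $k_{-1}[x_1,\ldots,x_n]$, the homological determinant is trivial \cite[\S 1]{kkz} and the Auslander map is an isomorphism \cite{gkmw}. So for permutation groups the invariant ring is a graded isolated singularity exactly when the action is free.

\subsection{Skew polynomial rings as cocycle twists}\label{subsec: twists}
Fix an integer $N \geq 1$ and a matrix $\bq=(q_{ij})$ of $N$th roots of unity with $q_{ii}=q_{ij}q_{ji}=1$. The \emph{skew polynomial ring} $A=k_{\bq}[x_1,\ldots,x_n]$ has relations $x_ix_j=q_{ij}x_jx_i$. It is a noetherian AS-regular algebra of GK dimension $n$, and it is a finite module over the central polynomial subalgebra
\begin{equation*}
P:=k[x_1^N,\ldots,x_n^N].
\end{equation*}
We identify the maximal spectrum of $P$ with $k^n$.

Let $\Gamma=(\Z/N\Z)^n$, with standard generators $\gamma_1,\ldots,\gamma_n$, and define a 2-cocycle on $\Gamma$ by $\mu(a,b)=\prod_{i>j}q_{ij}^{a_ib_j}$. The twisted group algebra $k\Gamma_{\mu}$ has a basis $\{u_a\}_{a \in \Gamma}$ with $u_au_b=\mu(a,b)u_{a+b}$. It is generated by the elements $u_i:=u_{\gamma_i}$, subject to
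\begin{equation}\label{eq: urelations}
u_i^N=1,\qquad u_iu_j=q_{ij}u_ju_i.
\end{equation}

Grade $S=k[t_1,\ldots,t_n]$ by $\Gamma$, with $t_i$ in degree $\gamma_i$. Then $A$ is the cocycle twist of $S$ by $\mu$, in the sense of \cite{davies1}. Explicitly, there is an embedding
\begin{equation}\label{eq: embedding}
A \hookrightarrow S \otimes k\Gamma_{\mu},\qquad x_i \mapsto t_i \otimes u_i.
\end{equation}
Its image is the invariant ring of the character group of $\Gamma$, where a character $\chi$ multiplies $t_i$ by $\chi(\gamma_i)$ and $u_i$ by $\chi(\gamma_i)^{-1}$.

A graded automorphism $g$ of $A$ is \emph{monomial} if $g(x_i)=\lambda_ix_{g(i)}$ for some scalars $\lambda_i$ and some permutation of the indices, which we also denote by $g$. In that case $q_{g(i)g(j)}=q_{ij}$, and $g$ preserves $P$. Every graded automorphism of $k_{-1}[x_1,\ldots,x_n]$ is monomial \cite[\S 1]{kkz}.

\section{Modules under twisting}\label{sec: modules}
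In this section we turn the computation of the pertinency into a problem about projective representations of finite groups. We work under the following assumptions.
\begin{hyp}\label{hyp: general}
The algebra $A=k_{\bq}[x_1,\ldots,x_n]$ is as in \S\ref{subsec: twists}, and $G$ is a nontrivial finite group of monomial automorphisms of $A$.
\end{hyp}

For $I \subseteq \{1,\ldots,n\}$ let $\Gamma_I$ be the subgroup of $\Gamma$ generated by the $\gamma_i$ with $i \in I$, and let $\Lambda_I \subseteq k\Gamma_{\mu}$ be the span of the $u_a$ with $a \in \Gamma_I$. Define
\begin{equation*}
R_I:=\{a \in \Gamma_I : u_a \text{ is central in } \Lambda_I\},\qquad \overline{\Gamma}_I:=\Gamma_I/R_I.
\end{equation*}
Let $v \in k^n$, and let $I$ be the set of indices for which $v_i \neq 0$. Composing \eqref{eq: embedding} with evaluation at $v$ gives a surjection
\begin{equation*}
\pi_v: A \to \Lambda_I,\qquad x_i \mapsto v_iu_i.
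\end{equation*}
A simple $\Lambda_I$-module is therefore a simple $A$-module by restriction along $\pi_v$. These modules are the ungraded counterparts of the fat point modules in \cite[\S 3]{davies2}, and there are no others.

\begin{proposition}\label{prop: simples}
Let $M$ be a simple $A$-module.
\begin{itemize}
\item[(i)] For some $v \in k^n$, the module $M$ is the restriction along $\pi_v$ of a simple $\Lambda_I$-module.
\item[(ii)] One has $A/\Ann M=\End(M)$. As $a$ runs over coset representatives for $R_I$ in $\Gamma_I$, the images of the $u_a$ form a basis of $\End(M)$. In particular $(\dim M)^2=|\overline{\Gamma}_I|$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $A$ is a finite module over the central affine algebra $P$, the module $M$ is finite-dimensional and each $x_i^N$ acts by a scalar $y_i$. Choose $v_i$ with $v_i^N=y_i$. If $y_i=0$ then $x_iM$ is a proper submodule, because $x_i$ is normal and acts nilpotently, so $x_iM=0$. For the remaining indices the operators $x_i/v_i$ satisfy \eqref{eq: urelations}. This proves (i).

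By Burnside's theorem the images of the $u_a$ span $\End(M)$. For $a \in R_I$ the element $u_a$ acts by a nonzero scalar, so coset representatives already give a spanning set. The image of $u_a$ is a simultaneous eigenvector for conjugation by the $u_b$ with $b \in \Gamma_I$. Elements of different cosets of $R_I$ give different systems of eigenvalues, and so their images are linearly independent.
\end{proof}

The set $I$ and the point $y=(y_1,\ldots,y_n)$ depend only on $M$. We call $I$ the \emph{support} of $M$ and say that $M$ \emph{lies over} $y$. Every point of $k^n$ has a simple module lying over it. Note that $x_i$ acts invertibly on $M$ for $i \in I$.

Let $G_M$ be the stabiliser in $G$ of the ideal $\Ann M$. This group preserves $I$, fixes $y$, and acts on $\End(M)$ by algebra automorphisms.

\begin{defn}\label{def: deficient}
Let $M$ be a simple $A$-module and $H$ a subgroup of $G_M$. The pair $(M,H)$ is \emph{deficient} if $\End(M)\# H$ has a nonzero module $Y$ with $Y^H=0$. The \emph{deficient locus} $\calD \subseteq k^n$ is the set of points $y$ for which there is a deficient pair $(M,H)$ with $M$ lying over $y$.
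\end{defn}

If $A$ is commutative then $(M,H)$ is deficient exactly when $H \neq 1$. The next result thus extends the geometric description of the pertinency given in \S\ref{sec: introduction}.

\begin{proposition}\label{prop: locus}
The set $\calD$ is closed and $\pert(A,G)=n-\dim \calD$. The action is free if and only if $\calD=\{0\}$.
\end{proposition}
\begin{proof}
The algebra $B:=A\# G/(e)$ is a finite module over $P^G$, which is central in $A\# G$. So $\GKdim B$ is the dimension of the support of $B$ as a $P^G$-module. Since $P$ is finite over $P^G$, it suffices to show that $\calD$ is the preimage of this support in $k^n$.

Let $y \in k^n$ and let $\mathfrak{n}$ be the maximal ideal of $P^G$ below it. Then $\mathfrak{n}$ is in the support of $B$ if and only if there is a nonzero $A\# G$-module $X$ with $\mathfrak{n}X=0$ and $X^G=0$.

Suppose that $(M,H)$ is deficient, with $M$ lying over $y$, and take $Y$ as in Definition \ref{def: deficient}. The induced module $X=(A\# G)\otimes_{A\# H}Y$ is killed by $\mathfrak{n}$, and $X^G \cong Y^H=0$.

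Conversely, suppose that $X$ exists. We may take it to be simple, and hence finite-dimensional. Let $M$ be a simple $A$-submodule of $X$. It lies over a point in the $G$-orbit of $y$, and after translating $M$ by an element of $G$ we may assume that it lies over $y$. As $X=\sum_g gM$, the $A$-module $X$ is semisimple and $G$ permutes its isotypic components transitively. The component $Y$ containing $M$ has stabiliser $G_M$ and is a module over $\End(M)\# G_M$. Then $Y^{G_M}\cong X^G=0$, so $(M,G_M)$ is deficient.

Finally, $B$ is nonzero and graded, so $\calD$ contains $0$ and is stable under scaling. It therefore has dimension $0$ only if it equals $\{0\}$.
\end{proof}

We now express deficiency in terms of representations. Fix $M$ and $H \leq G_M$, and define
\begin{equation*}
\widetilde{H}:=\{(h,\rho) \in H \times SL(M) : h(a)=\rho a\rho^{-1} \text{ for all } a \in \End(M)\}.
\end{equation*}
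By the Skolem--Noether theorem this is a central extension of $H$ by the finite group $Z$ of scalar matrices in $SL(M)$. It acts on $M$ through $\rho$. Call a representation of $\widetilde{H}$ \emph{genuine} if each element of $Z$ acts by the same scalar as it does on $M$. For $(h,\rho) \in \widetilde{H}$ the number
\begin{equation*}
\delta(h):=\frac{|\tr \rho|}{\dim M}
\end{equation*}
depends only on $h$.

\begin{lemma}\label{lem: test}
Let $M$ be a simple $A$-module and $H \leq G_M$.
\begin{itemize}
\item[(i)] The pair $(M,H)$ is deficient if and only if some genuine irreducible representation of $\widetilde{H}$ does not occur in $M$.
\item[(ii)] If $H=\langle h \rangle$ and $(h,\rho) \in \widetilde{H}$, then $(M,H)$ is deficient if and only if $\rho$ has fewer than $|H|$ distinct eigenvalues.
\item[(iii)] If $\sum_{1 \neq h \in H}\delta(h)<1$ then $(M,H)$ is not deficient.
\end{itemize}
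\end{lemma}
\begin{proof}
Let $Y$ be a finite-dimensional module over $\End(M)\# H$ and put $Y'=\Hom_{\End(M)}(M,Y)$, so that $Y=M \otimes Y'$. The group $\widetilde{H}$ acts on $Y'$ by $f \mapsto h \circ f \circ \rho^{-1}$, and the dual representation $U$ is genuine. Conversely, for any genuine $U$ the space $M \otimes U^{*}$ is a module over $\End(M)\# H$. Its $H$-invariants are $\Hom_{\widetilde{H}}(U,M)$, and (i) follows.

If $H=\langle h \rangle$ then $\widetilde{H}$ is abelian. It has exactly $|H|$ genuine characters, and they take distinct values at $(h,\rho)$. This gives (ii).

For (iii), let $U$ be genuine and irreducible. Choose a lift $\tilde{h} \in \widetilde{H}$ of each $h \in H$, with $\tilde{1}=1$. The product $\chi_M\overline{\chi_U}$ is constant on cosets of $Z$, so the multiplicity of $U$ in $M$ is
\begin{equation*}
\frac{1}{|H|}\sum_{h \in H}\chi_M(\tilde{h})\overline{\chi_U(\tilde{h})} \;\geq\; \frac{\dim M \dim U}{|H|}\Big(1-\sum_{h \neq 1}\delta(h)\Big)>0. \qedhere
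\end{equation*}
\end{proof}

The numbers $\delta(h)$ can be estimated from the twisted group algebra without constructing $\rho$. An element $h \in G_M$ acts on $\Gamma_I$ by permuting the generators. It preserves $R_I$ and hence acts on $\overline{\Gamma}_I$.

\begin{lemma}\label{lem: values}
Let $M$ be a simple $A$-module with support $I$, and let $h \in G_M$.
\begin{itemize}
\item[(i)] If $h(w)=-w$ for some $w \in A$ acting invertibly on $M$, then $\delta(h)=0$.
\item[(ii)] In all cases $\delta(h) \leq |(1-h)\overline{\Gamma}_I|^{-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i) we have $\rho w\rho^{-1}=-w$ in $\End(M)$. Hence $w^{-1}\rho w=-\rho$ and $\tr\rho=0$.

For (ii), the trace of $h$ on $\End(M)$ is $|\tr\rho|^2$. In the basis of Proposition \ref{prop: simples}(ii) the matrix of $h$ is monomial, and its underlying permutation is the action of $h$ on $\overline{\Gamma}_I$. Its nonzero diagonal entries are roots of unity, as $h$ has finite order. Therefore
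\begin{equation*}
|\tr\rho|^2 \leq |\{a \in \overline{\Gamma}_I : h(a)=a\}|=\frac{|\overline{\Gamma}_I|}{|(1-h)\overline{\Gamma}_I|}.
\end{equation*}
Now divide by $(\dim M)^2=|\overline{\Gamma}_I|$.
\end{proof}

\section{Actions on the $(-1)$-skew polynomial ring}\label{sec: minusone}
In this section $n \geq 2$ and $A=k_{-1}[x_1,\ldots,x_n]$. Thus $N=2$, the algebras $\Lambda_I$ are Clifford algebras, and $G$ may be any nontrivial finite group of graded automorphisms. In \S\ref{subsec: cycles} we relate deficient pairs to the cycle types defined in \S\ref{sec: introduction}. We then treat permutation groups in \S\ref{subsec: permutation} and arbitrary groups in \S\ref{subsec: arbitrary}.

\subsection{Cycle types}\label{subsec: cycles}
We begin by making Lemma \ref{lem: values} explicit.
\begin{lemma}\label{lem: cycles}
Let $M$ be a simple $A$-module with support $I$, put $m=|I|$, and let $h \in G_M$.
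\begin{itemize}
\item[(i)] Every cycle of $h$ in $I$ has type $(c,\lambda)$ with $\lambda=\pm 1$.
\item[(ii)] If one of these cycles has $\lambda=(-1)^c$, then $\delta(h)=0$.
\item[(iii)] If $h$ has $z$ cycles in $I$, counting those of length $1$, then $\delta(h) \leq 2^{-(m-z)/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $i \in I$ lie in a cycle of type $(c,\lambda)$. Then $h^c(x_i^2)=\lambda^2x_i^2$. Since $x_i^2$ acts on $M$ by a nonzero scalar and $h$ preserves $\Ann M$, we get $\lambda^2=1$. The element $w=x_i\,h(x_i)\cdots h^{c-1}(x_i)$ acts invertibly on $M$. Its factors anticommute, so $h(w)=(-1)^{c-1}\lambda w$. Hence (ii) follows from Lemma \ref{lem: values}(i).

For (iii), identify $\Gamma_I$ with $(\Z/2\Z)^I$. A product of $l$ distinct generators anticommutes with $u_i$ when $l$ is even and $u_i$ is a factor, or when $l$ is odd and $u_i$ is not a factor. It follows that $R_I=0$ if $m$ is even, and that $R_I$ is generated by $(1,\ldots,1)$ if $m$ is odd. The subgroup $(1-h)\Gamma_I$ has order $2^{m-z}$ and consists of vectors of even weight, so it meets $R_I$ trivially. Now apply Lemma \ref{lem: values}(ii).
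\end{proof}

The next lemma constructs the deficient pairs that we need. It is the source of the primes 3 and 5.
\begin{lemma}\label{lem: examples}
Let $1 \neq g \in G$ and let $F$ be the set of indices $j$ with $g(x_j)=x_j$.
\begin{itemize}
\item[(i)] One has $\dim\calD \geq |F|$.
\item[(ii)] If $g$ has a cycle of type $(2,-1)$, $(3,1)$ or $(5,1)$, then $\dim \calD \geq |F|+1$.
\end{itemize}
\end{lemma}
\begin{proof}
If $M$ has support $F$ then $g \in G_M$ and $g$ acts trivially on $\End(M)$. The corresponding $\rho$ is a scalar, so $(M,\langle g \rangle)$ is deficient by Lemma \ref{lem: test}(ii). Thus $\calD$ contains every point whose nonzero coordinates are exactly those in $F$. This proves (i).

For (ii), let $O$ be such a cycle, of length $c$, and choose $i \in O$. Consider the points $y$ whose nonzero coordinates are exactly those in $I:=O \cup F$, and at which the elements $g^j(x_i)^2 \in P$, for $0 \leq j<c$, all take the same value. These points are dense in a linear subspace of dimension $|F|+1$. We will show that they all lie in $\calD$.

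Let $M$ lie over such a point $y$, and write $V_J$ for the span of the $x_j$ with $j \in J$. Evaluating $x^2$ at $y$ defines a nondegenerate quadratic form on $V_I=V_O \oplus V_F$, and $A$ acts on $M$ through the Clifford algebra $\Cl(V_I)$. The element $g$ is an isometry of $V_I$. It is the identity on $V_F$ and has determinant $1$ on $V_O$. Its action on $V_O$ is therefore conjugation by an element $\sigma$ of the spin group of $V_O$. As $\sigma$ lies in the even Clifford algebra $\Cl^{\mathrm{ev}}(V_O)$, it commutes with $V_F$. So $g$ acts on the whole of $\Cl(V_I)$ as conjugation by $\sigma$. Hence $g \in G_M$, and $\rho$ is a scalar multiple of the image of $\sigma$.

For $c=2,3,5$ the algebra $\Cl^{\mathrm{ev}}(V_O)$ is $k \times k$, $M_2(k)$ and $M_4(k)$ respectively. Thus $\rho$ has at most $2$, $2$ or $4$ distinct eigenvalues, whereas $g$ has order at least $4$, $3$ or $5$. By Lemma \ref{lem: test}(ii) the pair $(M,\langle g \rangle)$ is deficient.
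\end{proof}

We will use three elementary inequalities for integers:
\begin{gather}
b-1<2^{(b+2)/3} \quad (b \geq 1), \label{eq: ineq1}\\
b-1<2^{3b/7} \quad (b \geq 7), \label{eq: ineq2}\\
2m-1<2^{3m/7} \quad (m \geq 11). \label{eq: ineq3}
\end{gather}
One checks \eqref{eq: ineq1} directly for $b \leq 5$, and continues by induction using $(5/4)^3<2$. The first cases of \eqref{eq: ineq2} and \eqref{eq: ineq3} are $6<8$ and $21^7<2^{33}$, and the induction uses $7/6<2^{3/7}$.

\subsection{Permutation groups}\label{subsec: permutation}
We can now prove our main result. Recall that $s(g)$ is the number of points moved by $g$, and that $\epsilon(g)$ is 1 for elements of order 3 or 5 and is 0 otherwise.
\begin{theorem}\label{thm: permutation}
Let $G$ be a nontrivial subgroup of $S_n$, acting on $A$ by permuting the generators. Then
\begin{equation*}
\pert(A,G)=\min_{1 \neq g \in G}\big(s(g)-\epsilon(g)\big).
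\end{equation*}
\end{theorem}
\begin{proof}
Let $d$ be the maximum of $n-s(g)+\epsilon(g)$ over all $g \neq 1$ in $G$. By Proposition \ref{prop: locus} we must show that $\dim \calD=d$. Lemma \ref{lem: examples} gives $\dim\calD \geq d$.

Let $(M,H)$ be a deficient pair. Let $I$ be the support of $M$ and $r$ the number of $H$-orbits on $I$. The point below $M$ vanishes outside $I$ and is constant on each orbit. It therefore belongs to a linear subspace of dimension $r$ that depends only on $H$ and $I$. There are finitely many choices for $H$ and $I$, so it is enough to prove that $r \leq d$.

Suppose instead that $r>d$. Put $m=|I|$ and $b=|H|$, and let $\nu$ be the number of elements of order 3 or 5 in $H$. For $1 \neq h \in H$ the number $f(h)$ of points of $I$ fixed by $h$ satisfies
\begin{equation*}
f(h) \leq n-s(h) \leq d-\epsilon(h) \leq r-1-\epsilon(h).
\end{equation*}
The orbit-counting lemma now gives
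\begin{equation*}
br=m+\sum_{h \neq 1}f(h) \leq m+(b-1)(r-1)-\nu,
\end{equation*}
which rearranges to $m-(r-1) \geq b+\nu$. Thus every non-identity element of $H$ moves at least $b+\nu$ points of $I$.

In particular $H$ acts faithfully on $I$. An element $h$ of even order then has a cycle of even length in $I$, so $\delta(h)=0$ by Lemma \ref{lem: cycles}(ii).

Now let $h \neq 1$ have odd order, with least prime factor $p$. A nontrivial cycle of $h$ has length $c \geq p$, and so $c-1 \geq (1-1/p)c$. Summing over the nontrivial cycles in $I$ and using Lemma \ref{lem: cycles}(iii), we obtain
\begin{equation}\label{eq: oddbound}
\delta(h) \leq 2^{-(1-1/p)(b+\nu)/2}.
\end{equation}

If $\nu>0$ then $\nu \geq 2$. As $p \geq 3$, the bounds \eqref{eq: oddbound} and \eqref{eq: ineq1} give
\begin{equation*}
\sum_{h \neq 1}\delta(h) \leq (b-1)2^{-(b+2)/3}<1.
\end{equation*}
If $\nu=0$ then $p \geq 7$ in \eqref{eq: oddbound}. Either $H$ has no non-identity element of odd order, in which case the sum is zero, or $b \geq 7$ and \eqref{eq: ineq2} gives
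\begin{equation*}
\sum_{h \neq 1}\delta(h) \leq (b-1)2^{-3b/7}<1.
\end{equation*}
In every case Lemma \ref{lem: test}(iii) shows that $(M,H)$ is not deficient, which is a contradiction.
\end{proof}

\begin{corollary}\label{cor: cyz}
For a nontrivial subgroup $G$ of $S_n$ the following are equivalent:
\begin{itemize}
\item[(i)] $A^G$ is a graded isolated singularity;
\item[(ii)] $G$ acts freely on $A$;
\item[(iii)] $G$ is semiregular and $|G|$ is coprime to $15$.
\end{itemize}
In particular Conjecture \ref{conj: cyz} holds. More precisely, $\pert(A,C_n)=n$ if $n$ is coprime to $15$, and $\pert(A,C_n)=n-1$ otherwise.
\end{corollary}
\begin{proof}
The equivalence of (i) and (ii) was recalled in \S\ref{subsec: pertinency}. By Theorem \ref{thm: permutation}, condition (ii) holds if and only if $s(g)=n$ and $\epsilon(g)=0$ for all $g \neq 1$. By Cauchy's theorem this is (iii). The last statement follows from Theorem \ref{thm: permutation}, since $C_n$ is semiregular of order $n$.
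\end{proof}

\begin{rem}
Theorem \ref{thm: permutation} recovers the bound $\pert(A,G) \geq 2$ of \cite{gkmw}. It also shows that equality holds exactly when $G$ contains a transposition or a 3-cycle.
\end{rem}

\subsection{Arbitrary groups of graded automorphisms}\label{subsec: arbitrary}
The cycle types in Lemma \ref{lem: examples} are the only obstructions to freeness, even when the generators may be rescaled.
\begin{theorem}\label{thm: free}
A finite group $G$ of graded automorphisms of $A$ acts freely if and only if no non-identity element of $G$ has a cycle of type $(1,1)$, $(2,-1)$, $(3,1)$ or $(5,1)$.
\end{theorem}
\begin{proof}
We may assume that $G \neq 1$. If such a cycle occurs then $\dim \calD \geq 1$ by Lemma \ref{lem: examples}, so the action is not free.

Suppose that no such cycle occurs. Let $M$ be a simple module whose support $I$ has size $m \geq 1$, and let $H \leq G_M$. By Proposition \ref{prop: locus} it suffices to show that $(M,H)$ is not deficient.

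We first bound $|H|$. The stabiliser in $H$ of an index $i \in I$ acts on $x_i$ by signs, by Lemma \ref{lem: cycles}(i). It does so faithfully, because cycles of type $(1,1)$ are excluded. Hence $|H| \leq 2m$.

Next let $1 \neq h \in H$ have order $o$, and suppose that $\delta(h) \neq 0$. Consider a cycle of $h$ in $I$, of type $(c,\lambda)$. By Lemma \ref{lem: cycles}, either $c$ is even and $\lambda=-1$, or $c$ is odd and $\lambda=1$. In the first case $h^{c/2}$ would have a cycle of type $(2,-1)$. So the second case holds. Then $h^c$ fixes a generator, whence $h^c=1$ and $c=o$. If $p \in \{3,5\}$ divided $o$ then $h^{o/p}$ would have a cycle of type $(p,1)$.

We conclude that every prime factor of $o$ is at least 7, and that all cycles of $h$ in $I$ have length $o$. In particular $o$ divides $m$, and Lemma \ref{lem: cycles}(iii) gives
\begin{equation*}
\delta(h) \leq 2^{-(m-m/o)/2} \leq 2^{-3m/7}.
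\end{equation*}

If there is no such $h$ then $\sum_{h \neq 1}\delta(h)=0$. Otherwise $m$ has a prime factor that is at least 7, so $m=7$ or $m \geq 11$. If $m=7$ then every such $h$ has order 7, and $H$ has order 7 or 14. There are then at most six such elements and the sum is at most $6/8$. If $m \geq 11$ then the sum is at most $(2m-1)2^{-3m/7}$, which is less than 1 by \eqref{eq: ineq3}. Lemma \ref{lem: test}(iii) completes the proof.
\end{proof}

\begin{rem}\label{rem: afive}
An element of prime order $p$ that is not diagonal has a cycle of type $(p,1)$. So in a group acting freely on $A$, the elements of order 3 and 5 are diagonal and generate an abelian normal subgroup. This excludes $A_5$. On the other hand, by Corollary \ref{cor: cyz} every group of order coprime to 15 acts freely through its regular representation.
\end{rem}

\section{Free actions of all finite groups}\label{sec: everygroup}
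The obstructions found in \S\ref{sec: minusone} arise because some of the simple modules are too small. In this section we enlarge them by choosing a different cocycle, while keeping the anticommutation that makes the traces of involutions vanish.

Let $G$ be a finite group of order $n \geq 2$. Choose a prime $\ell>n^2$ and a primitive $\ell$th root of unity $\zeta$. Choose also a function $\alpha:G \to \{0,1,-1\}$ such that $\alpha(g^{-1})=-\alpha(g)$, and such that $\alpha(g)=0$ only when $g^2=1$. For $i,j \in G$ define $q_{ii}=1$ and
\begin{equation}\label{eq: parameters}
q_{ij}:=-\zeta^{\alpha(i^{-1}j)} \quad (i \neq j).
\end{equation}
Then $q_{ij}q_{ji}=1$ and $q_{gi,gj}=q_{ij}$. So $G$ acts on $A:=k_{\bq}[x_i : i \in G]$ by $g(x_i)=x_{gi}$, and Hypotheses \ref{hyp: general} hold with $N=2\ell$.

\begin{theorem}\label{thm: everygroup}
The action of $G$ on $A$ is free and has trivial homological determinant. Consequently $A^G$ is an AS-Gorenstein graded isolated singularity.
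\end{theorem}
\begin{proof}
Let $M$ be a simple $A$-module with nonempty support $I$, let $H \leq G_M$, and let $1 \neq h \in H$. Choose $i \in I$ and put $j=hi$. Then $j \in I$ and $j \neq i$. The element $i^{-1}j=i^{-1}hi$ has the same order as $h$.

If $h^2=1$ then $q_{ij}=-1$, and $h$ interchanges $x_i$ and $x_j$. Thus $h(x_ix_j)=-x_ix_j$, and $\delta(h)=0$ by Lemma \ref{lem: values}(i).

If $h^2 \neq 1$ then $q_{ij}$ has order $2\ell$. The element $(u_iu_j^{-1})^l$ therefore commutes with $u_i$ only when $2\ell$ divides $l$. So the class of $(1-h)\gamma_i=\gamma_i-\gamma_j$ has order $2\ell$ in $\overline{\Gamma}_I$. Lemma \ref{lem: values}(ii) gives $\delta(h) \leq (2\ell)^{-1/2}<1/n$.

Since $|H| \leq n$, we obtain $\sum_{h \neq 1}\delta(h)<1$. By Lemma \ref{lem: test}(iii) and Proposition \ref{prop: locus} the action is free.

Up to inversion, the homological determinant of $g$ is the scalar by which $g$ acts on the top degree of the Koszul dual of $A$. The Koszul dual has generators $\xi_i$ with $\xi_i^2=0$ and $\xi_i\xi_j=-q_{ij}^{-1}\xi_j\xi_i$, and its top degree is spanned by the product of all the $\xi_i$. A permutation multiplies this product by a product of scalars $(-q_{ij})^{\pm 1}$, which is an $\ell$th root of unity by \eqref{eq: parameters}. As $\ell$ does not divide $|G|$, the homological determinant is trivial. The last statement follows from Theorem \ref{thm: quoted}.
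\end{proof}

We end with the analogue for spheres. Take $k=\C$. The Natsume--Olsen sphere $C(S^{2n-1}_{\bq})$ of \cite{no} is the universal unital $C^*$-algebra generated by normal elements $z_i$ subject to $z_iz_j=q_{ij}z_jz_i$ and $\sum_i z_iz_i^*=1$. An action of a finite group $G$ on a unital $C^*$-algebra is \emph{saturated} if $e$ generates the unit ideal of the crossed product. For the algebra of continuous functions on a compact Hausdorff space this says that $G$ acts freely on the space \cite[Chapter 7]{phillips}.

\begin{corollary}\label{cor: spheres}
Every finite group $G$ of order $n \geq 2$ has a saturated action on a Natsume--Olsen sphere $C(S_{\bq}^{2n-1})$.
\end{corollary}
\begin{proof}
Take $\bq$ as in \eqref{eq: parameters} and let $G$ permute the $z_i$. The assignment $x_i \mapsto z_i$ defines a homomorphism from $A\# G$ to the crossed product. The graded algebra $A\# G/(e)$ is finite-dimensional by Theorem \ref{thm: everygroup}, so some power of each $x_i$ lies in $(e)$. In the quotient of the crossed product by the closed ideal generated by $e$, each $z_i$ is then normal and nilpotent, and hence zero. The relation $\sum_i z_iz_i^*=1$ forces this quotient to vanish. A dense ideal of a unital $C^*$-algebra is the whole algebra, so the action is saturated.
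\end{proof}

\end{document}
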